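\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\Lg}{L_\omega^\gamma}
\newcommand{\md}{\mathop{}\!\mathrm{d}}
\newcommand{\bd}{\mathbf d}
\newcommand{\one}{\mathbf 1}

\title[Boundary Schauder estimates by reflection]{A short proof of the Schauder estimate for stochastic parabolic equations with Dirichlet boundary conditions}
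\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kai Du's global Schauder estimate for second-order stochastic parabolic equations in a $C^{2+\alpha}$ domain, with zero Dirichlet data and gradient noise tangent to the boundary. The hypotheses and the conclusion are unchanged. Localizing in the sample space, as well as in space and time, makes the leading coefficient of the half-space model deterministic and constant. After subtracting an explicit function, one odd reflection reduces this model to the Cauchy problem. The same localization gives existence and uniqueness in stochastic H\"older spaces.
\end{abstract}

\maketitle

\section{Introduction}

Schauder estimates for a linear equation are the usual route to classical solutions, both of that equation and of its nonlinear perturbations. This paper concerns such estimates for the It\^o equation
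\[
du=(a^{ij}D_{ij}u+b^iD_iu+cu+f)\md t+(\sigma^{ik}D_iu+\nu^ku+g^k)\md w_t^k
\]
in a domain $G\subset\R^n$, with $u=0$ on $\partial G$ and at the initial time. The coefficients and free terms are random, and the $w^k$ are independent Wiener processes.

In the whole space, the $L^p$-theory is due to Krylov~\cite{Krylov1999}. On the H\"older scale, Mikulevi\v{c}ius~\cite{Mikulevicius2000} treated deterministic leading coefficients with $\sigma=0$, and Du and Liu~\cite{DuLiu2019} removed both restrictions. These H\"older results regard a random field as a function with values in $L^\gamma(\Omega)$.

Near a boundary, second derivatives may blow up even when the data are smooth; see~\cite{Krylov2003}. One can measure the blow-up with weights, as in~\cite{Krylov1994,KrylovLototsky1999,MP2003}, or exclude it by compatibility conditions, as in~\cite{Flandoli1990,Du2020}. The conditions of~\cite{Du2020}, which give $W^{2,p}$-regularity, are that $g$ vanishes on $\partial G$ and that the vector fields $\sigma^{\cdot k}$ are tangent to $\partial G$. Under these conditions Du~\cite{Du2026} recently proved a global Schauder estimate and deduced solvability in stochastic H\"older spaces. We give a new proof of both results (Theorems~\ref{thm:schauder} and~\ref{thm:solvability}).

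The proof in~\cite{Du2026}, the only earlier one that we know, freezes the coefficients in $x$. This leaves a half-space problem with a random, time-dependent matrix $a$, whose mixed entries $a^{1j}$ obstruct reflection. A random change of variables is of no direct help, since it need not preserve $L^\gamma(\Omega)$-valued H\"older norms. The half-space problem is therefore treated there in stages: energy estimates, a dyadic approximation for tangential derivatives, a reformulation for the first normal derivative, and a half-line heat kernel estimate for the second.

Our observation is that this half-space problem can be avoided. By hypothesis, $a$ is continuous in time at a boundary point $z$. So for a short time, and near $z$, it stays close to the $\cF_0$-measurable matrix $a(z,0)$. Split $\Omega$ into finitely many events in $\cF_0$, on each of which $a(z,0)$ is close to a deterministic matrix. The indicator of such an event commutes with the equation and can be used as one more cut-off. On each piece, a \emph{deterministic} linear change of variables turns the frozen second-order operator into the Laplacian, and the frozen noise, being tangential, commutes with reflection. Only the boundary value of $f$ now prevents an odd extension. We remove it by subtracting $-\frac12x_1^2$ times a mollification of that boundary value. The rest is a patching argument, which gives existence as well as the estimate.

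Several ingredients come from elsewhere. The idea of removing the boundary value of the forcing before an odd extension is in~\cite[Section~3.5]{Du2026}, where it is carried out for a reduced one-dimensional equation by solving a heat equation. Reflection for a multiple of the Laplacian with tangential noise is also used there, to eliminate $g$. Mollifying at the scale of the distance to the boundary is a classical extension device, and our patching follows the regularizer method of~\cite[Chapter~IV]{LSU1968}. Restriction to initial events and freezing over short time intervals are familiar operations for random operators; compare~\cite{vNVW2012} in the $L^p$ setting. Our contribution is to use them to make reflection possible. Apart from textbook facts, the only result we quote is the whole-space theorem of~\cite{DuLiu2019} for coefficients independent of $x$, on which~\cite{Du2026} also relies.

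Section~\ref{sec:main} contains the notation and the statements. Section~\ref{sec:model} solves the model problem. The estimate is proved in Section~\ref{sec:estimate} and solvability in Section~\ref{sec:existence}.

\section{Main results}\label{sec:main}

The setting is that of~\cite{Du2026}. Fix $T>0$, $\alpha\in(0,1)$, $\gamma\in[2,\infty)$, and a complete filtered probability space $(\Omega,\cF,(\cF_t),\mathbb P)$ with independent Wiener processes $w^k$, $k\ge1$. Put $Q_T=G\times(0,T]$, $\Gamma_T=\partial G\times[0,T]$ and $\R^n_+=\{(x_1,x'):x_1>0\}$. Summing over repeated indices, and with $a$ symmetric, we study
\begin{equation}\label{eq:main}
\begin{gathered}
du=(a^{ij}D_{ij}u+b^iD_iu+cu+f)\md t+(\sigma^{ik}D_iu+\nu^ku+g^k)\md w_t^k\quad\text{in }Q_T,\\
u=0\ \text{ on }\Gamma_T,\qquad u(\cdot,0)=0.
\end{gathered}
\end{equation}
The domain $G$, possibly unbounded, is of class $C^{2+\alpha}$. This means that for each $z\in\partial G$ there is a diffeomorphism $\Psi$ of $B_R(z)$ onto an open set $U$ that maps $B_R(z)\cap G$ onto $U\cap\R^n_+$. The radius $R$ and the bounds for $\Psi$ and $\Psi^{-1}$ in $C^{2+\alpha}$ do not depend on $z$; we call them the character of $G$.

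For a function $v(x,t)$ with values in a Banach space, let $|v|_m$ be the supremum of $\|D^\beta v\|$ over all points and all $|\beta|\le m$, the derivatives being strong derivatives in $x$. Set
\[
[v]_\alpha=\sup_{t,\,x\ne y}\frac{\|v(x,t)-v(y,t)\|}{|x-y|^\alpha},\qquad
[v]_{(\alpha,\alpha/2)}=\sup_{(x,t)\ne(y,s)}\frac{\|v(x,t)-v(y,s)\|}{|x-y|^\alpha+|t-s|^{\alpha/2}},
\]
\[
|v|_{m+\alpha}=|v|_m+\max_{|\beta|=m}[D^\beta v]_\alpha,\qquad
|v|_{(m+\alpha,\alpha/2)}=|v|_m+\max_{|\beta|=m}[D^\beta v]_{(\alpha,\alpha/2)}.
\]
The last two norms define $C_x^{m+\alpha}$ and $C_{x,t}^{m+\alpha,\alpha/2}$. When necessary, the underlying set is added as a subscript. Solutions and free terms take values in $\Lg=L^\gamma(\Omega)$, and coefficients in $L^\infty_\omega=L^\infty(\Omega)$; for $g$, $\sigma^i$ and $\nu$ we use the $\ell_2$-valued versions of these spaces. Fields that agree almost surely at each $(x,t)$ are identified.

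\begin{definition}
A predictable field $u$ is a \emph{quasi-classical solution} of \eqref{eq:main} if $u(\cdot,t)$ is twice strongly differentiable as an $\Lg$-valued function, with derivatives continuous on $\bar G$, if it satisfies the initial and boundary conditions, and if for each $x\in G$ the integrated equation holds almost surely for all $t\in[0,T]$.
\end{definition}

\begin{assumption}\label{ass:tangent}
On $\Gamma_T$, each vector $\sigma^{\cdot k}$ is tangent to $\partial G$.
\end{assumption}

\begin{assumption}\label{ass:parabolic}
For some $\kappa,K>0$ and all $(x,t,\omega)\in G\times[0,T]\times\Omega$,
\begin{equation}\label{eq:parabolic}
\kappa I+\sigma\sigma^*\le2a\le KI .
\end{equation}
\end{assumption}

\begin{assumption}\label{ass:coeff}
The coefficients are predictable, with $a^{ij},b^i,c\in C_x^\alpha(\bar Q_T;L_\omega^\infty)$ and $\sigma^i,\nu\in C_x^{1+\alpha}(\bar Q_T;L_\omega^\infty(\ell_2))$. The boundary values of $a^{ij}$ and $b^i$ lie in $C_{x,t}^{\alpha,\alpha/2}(\Gamma_T;L_\omega^\infty)$. The norms on $\bar Q_T$ are at most $L$, and those on $\Gamma_T$ are at most $L_\alpha$.
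\end{assumption}

\begin{assumption}\label{ass:data}
The free terms are predictable, $g=0$ on $\Gamma_T$, $f=0$ on $\partial G\times\{0\}$, and
\[
\cN:=|f|_{\alpha;\bar Q_T}+|f|_{(\alpha,\alpha/2);\Gamma_T}+|g|_{1+\alpha;\bar Q_T}<\infty.
\]
\end{assumption}

A constant is called \emph{structural} if it depends only on $n,\alpha,\gamma,\kappa,K,L,L_\alpha$ and the character of $G$. The following are Theorems~2.1 and~2.2 of~\cite{Du2026}.

\begin{theorem}[Global Schauder estimate]\label{thm:schauder}
Under Assumptions~\ref{ass:tangent}--\ref{ass:data}, every quasi-classical solution $u\in C_{x,t}^{2+\alpha,\alpha/2}(Q_T;\Lg)$ of \eqref{eq:main} satisfies
\[
|u|_{(2+\alpha,\alpha/2);Q_T}\le Ce^{CT}\cN
\]
with a structural constant $C$.
\end{theorem}

\begin{theorem}[Solvability]\label{thm:solvability}
Under the same assumptions, \eqref{eq:main} has exactly one quasi-classical solution in $C_{x,t}^{2+\alpha,\alpha/2}(Q_T;\Lg)$.
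\end{theorem}

\begin{remark}
In~\cite[Section~6]{Du2026}, pathwise classical solvability on bounded domains is deduced from Theorem~\ref{thm:solvability} by stopping and Kolmogorov's continuity theorem. That deduction is unaffected by our proof, and we do not repeat it.
\end{remark}

\section{The model problem in a half-space}\label{sec:model}

Let $\cO$ be $G$, $\R^n_+$ or $\R^n$. In this section time runs over $[0,\tau]$ with $\tau\le1$, and no constant depends on $\tau$. For $\cO=\R^n$ all conditions on the boundary are void.

Let $Y=Y(\cO)$ be the space of pairs $h=(f,g)$ that satisfy Assumption~\ref{ass:data} on $\cO\times[0,\tau]$, with the corresponding quantity $\cN$ as norm. It is a Banach space: a uniform $\Lg$-limit of predictable fields has a predictable version, obtained along a rapidly convergent subsequence. Let $X=X(\cO)$ be the space of predictable fields on $\bar\cO\times[0,\tau]$ that vanish on $\partial\cO$ and at $t=0$ and have finite norm
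\[
\|u\|_X=|u|_{(2+\alpha,\alpha/2)}+\sup_{x,\,s\ne t}\frac{\|u(x,t)-u(x,s)\|_{\Lg}}{|t-s|^{1/2}}.
\]
We write $\bd u=(F,H)$ for $du=F\md t+H^k\md w^k_t$, and
\[
\cA u=(a^{ij}D_{ij}u+b^iD_iu+cu,\ \sigma^iD_iu+\nu u),
\]
so that the equation reads $\bd u=\cA u+h$. An operator of this form is \emph{admissible with bound $N$} if its coefficients satisfy Assumptions~\ref{ass:tangent} and~\ref{ass:coeff} on $\cO\times[0,\tau]$ with $L,L_\alpha\le N$; parabolicity is not required. It is \emph{well posed with constant $M$} if for each $h\in Y$ exactly one $u\in X$ satisfies $\bd u=\cA u+h$, and $\|u\|_X\le M\|h\|_Y$.

For a quasi-classical solution $u\in C^{2+\alpha,\alpha/2}_{x,t}$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{eq:bdg}
\|u(x,t)-u(x,s)\|_{\Lg}\le C|t-s|^{1/2}\bigl(|u|_2+\|h\|_Y\bigr).
\end{equation}
In particular $u(\cdot,t)\to0$ uniformly as $t\downarrow0$, so the uniform limit of $D^2u(\cdot,t)$ is also zero. Thus every such solution belongs to $X$.

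The model operator is $\bar\cA u=(\bar a^{ij}D_{ij}u,\bar\sigma^iD_iu)$, where $\bar a$ and $\bar\sigma$ are predictable, independent of $x$, and satisfy \eqref{eq:parabolic}. The aim of this section is the following result.

\begin{proposition}\label{prop:model}
Suppose that $\bar a$ is a deterministic constant matrix and that $\bar\sigma^1=0$. Then $\bar\cA$ is well posed on $\R^n_+$, with a constant depending only on $n,\alpha,\gamma,\kappa,K$.
\end{proposition}

We shall reduce it to the Cauchy problem.

\begin{theorem}[Du--Liu {\cite[Theorems~1.1 and~1.3]{DuLiu2019}}]\label{thm:DL}
Let $\bar\cA$ be any model operator, and let $f\in C_x^\alpha$ and $g\in C_x^{1+\alpha}$ be predictable fields on $\R^n\times[0,\tau]$. Then $\bd u=\bar\cA u+(f,g)$, $u(\cdot,0)=0$, has a unique quasi-classical solution in $C_{x,t}^{2+\alpha,\alpha/2}$, and
\[
|u|_{(2+\alpha,\alpha/2)}\le C(n,\alpha,\gamma,\kappa,K)\bigl(|f|_\alpha+|g|_{1+\alpha}\bigr).
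\]
\end{theorem}

In view of \eqref{eq:bdg}, this says that every model operator is well posed on $\R^n$.

\subsection{Lower-order terms on short intervals}

Put $\theta=\min\{\alpha/2,(1-\alpha)/4\}$. We use the operator norm for $a$ and the Hilbert--Schmidt norm for $\sigma$.

\begin{lemma}\label{lem:small}
Every $u\in X$ satisfies
\begin{equation}\label{eq:lower}
|u|_2+|u|_{(\alpha,\alpha/2)}+|Du|_{(\alpha,\alpha/2)}\le C\tau^\theta\|u\|_X.
\end{equation}
If $\cA$ is admissible with bound $N$ and $|a|+|\sigma|\le\mu$, then $\cA u\in Y$ and
\begin{equation}\label{eq:product}
\|\cA u\|_Y\le(C_0\mu+CN\tau^\theta)\|u\|_X.
\end{equation}
Here $C_0$ depends only on $n$, and $C$ only on $n$, $\alpha$ and the character of $\cO$.
\end{lemma}

\begin{proof}
We use the standard inequalities on $\cO$
\[
[v]_\alpha\le C|v|_1,\qquad |Dv|_0\le C\bigl(\varepsilon^{-1}|v|_0+\varepsilon|D^2v|_0\bigr)\quad(0<\varepsilon\le1),
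\]
which pass to Banach-valued functions by applying linear functionals. Let $\|u\|_X=1$, $v=u(\cdot,t)-u(\cdot,s)$ and $d=|t-s|$. Then $|v|_0\le d^{1/2}$ and $|D^2v|_0\le d^{\alpha/2}$. The choice $\varepsilon=d^{(1-\alpha)/4}$ gives
\[
|v|_1\le Cd^{(1+\alpha)/4}\le C\tau^\theta d^{\alpha/2}.
\]
This bounds the time increments in \eqref{eq:lower}. Taking $s=0$ gives $|u|_2\le C\tau^{\alpha/2}$, which bounds the remaining terms.

On $\partial\cO$ we have $u=0$, so $Du$ is normal. Hence the second component of $\cA u$ vanishes there. The first equals $a^{ij}D_{ij}u+b^iD_iu$ there, and vanishes at $t=0$. Now estimate $\|\cA u\|_Y$ by the product rule $[\phi\psi]\le|\phi|_0[\psi]+[\phi]|\psi|_0$. A H\"older seminorm of $D^2u$ occurs only multiplied by $|a|_0$ or $|\sigma|_0$. Every other term is at most $CN$ times the left side of \eqref{eq:lower}.
\end{proof}

\subsection{Lifting the boundary value}

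\begin{lemma}\label{lem:lift}
Let $\varphi\in C_{x,t}^{\alpha,\alpha/2}(\R^{n-1}\times[0,\tau];\Lg)$ be predictable, with $\varphi(\cdot,0)=0$. There is $V\in X(\R^n_+)$, continuously differentiable in $t$, such that
\[
\|V\|_X+|\partial_tV|_{(\alpha,\alpha/2)}\le C(n,\alpha)|\varphi|_{(\alpha,\alpha/2)},\qquad
\partial_tV-\Delta V=\varphi\quad\text{on }\{x_1=0\}.
\]
\end{lemma}

\begin{proof}
Extend $\varphi$ by zero to $t<0$; this preserves its norm, which we take to be $1$. For $\rho\in C_0^\infty(\R^{n-1}\times(0,1))$ and $x_1>0$, define
\begin{align*}
P_\rho(x,t)&=\int\rho(y,s)\,\varphi(x'-x_1y,\,t-x_1^2s)\md y\md s\\
&=x_1^{-n-1}\int\rho\Bigl(\frac{x'-y}{x_1},\frac{t-s}{x_1^2}\Bigr)\varphi(y,s)\md y\md s.
\end{align*}
Only past values of $\varphi$ enter, so $P_\rho$ is predictable and vanishes at $t=0$. By the first formula, $P_\rho$ is bounded and H\"older continuous in $(x',t)$ with exponents $(\alpha,\alpha/2)$, uniformly in $x_1$, and
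\begin{equation}\label{eq:trace}
\Bigl\|P_\rho(x,t)-\varphi(x',t)\int\rho\,\Bigr\|_{\Lg}\le C_\rho x_1^\alpha.
\end{equation}
Differentiating the second formula gives
\begin{equation}\label{eq:kernels}
x_1^2\partial_tP_\rho=P_{\rho_0},\qquad x_1D_iP_\rho=P_{\rho_i},
\end{equation}
where $\rho_0=\partial_s\rho$, $\rho_1=-\operatorname{div}_y(y\rho)-2\partial_s(s\rho)$, and $\rho_i=\partial_{y_i}\rho$ for $i\ge2$. All these kernels have integral zero. So \eqref{eq:trace} gives $\|D_1P_\rho\|_{\Lg}\le C_\rho x_1^{\alpha-1}$, and integration shows that $P_\rho$ is $\alpha$-H\"older in $x_1$ too. Thus, for every $\rho$, we have $|P_\rho|_{(\alpha,\alpha/2)}\le C_\rho$, and $P_\rho$ has boundary value $\varphi\int\rho$.

Fix $\rho$ with $\int\rho=1$ and put $W=x_1^2P_\rho$. By \eqref{eq:kernels},
\[
\partial_tW=P_{\rho_0},\qquad D_iW=x_1P_{\eta},\qquad D_{ij}W=P_{\delta_{j1}\eta+\eta_j},\qquad\text{where }\eta=2\delta_{i1}\rho+\rho_i.
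\]
Hence $\partial_tW$ and $D^2W$ are bounded in $C_{x,t}^{\alpha,\alpha/2}$, and on the boundary $\partial_tW=0$ and $D_{ij}W=2\delta_{i1}\delta_{j1}\varphi$. Take $V=-\frac12\psi(x_1)W$, where $\psi\in C_0^\infty(\R)$ equals $1$ near $0$.
\end{proof}

\subsection{Odd reflection}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Composing $\bar a^{-1/2}$ with an orthogonal map, we find a deterministic matrix $S$ with $S\bar aS^*=I$ and $S\R^n_+=\R^n_+$. The change of variables $x\mapsto Sx$ replaces $\bar\sigma$ by $S\bar\sigma$, which is still tangential. It changes the norms and the parabolicity constants by factors depending only on $n,\kappa,K$. So we may assume that $\bar a=I$. Then $\bar\cA$ commutes with the reflection $x_1\mapsto-x_1$.

\emph{Existence and the estimate.} Given $h=(f,g)\in Y$, let $V$ be the lift of $\varphi=f|_{x_1=0}$ from Lemma~\ref{lem:lift}. The field $u=V+v$ solves $\bd u=\bar\cA u+h$ if and only if $\bd v=\bar\cA v+(f_1,g_1)$, where
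\[
f_1=f+\Delta V-\partial_tV,\qquad g_1=g+\sum_{i\ge2}\bar\sigma^iD_iV.
\]
Both $f_1$ and $g_1$ vanish on $\{x_1=0\}$. Their odd extensions therefore lie in $C_x^\alpha$ and $C_x^{1+\alpha}$ respectively, with norms at most $C\|h\|_Y$. Let $v$ be the whole-space solution with these data, given by Theorem~\ref{thm:DL}. The field $-v(-x_1,x',t)$ solves the same problem, so $v$ is odd by uniqueness and vanishes on $\{x_1=0\}$. Thus $u=V+v$ is a solution in $X(\R^n_+)$, and $\|u\|_X\le C\|h\|_Y$.

\emph{Uniqueness.} Let $u\in X(\R^n_+)$ satisfy $\bd u=\bar\cA u$. By $\Lg$-continuity in $x$, the integrated equation also holds on $\{x_1=0\}$. There $u$ and its tangential derivatives vanish, so the equation reads $\int_0^tD_{11}u\md s=0$. Since $D_{11}u$ is $\Lg$-continuous in time, it vanishes on the boundary. Now extend $u$ oddly. Among its derivatives of order at most two, those containing exactly one $D_1$ are even, and all the others are odd and vanish on $\{x_1=0\}$. So the extension belongs to $X(\R^n)$. It solves the homogeneous Cauchy problem, and hence is zero by Theorem~\ref{thm:DL}.
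\end{proof}

\section{Proof of Theorem~\ref{thm:schauder}}\label{sec:estimate}

From now on $\cA$ is the operator of \eqref{eq:main}, and all constants $C$ are structural. We first work on $[0,\tau]$ with $\tau\le\min\{1,T\}$.

In a boundary chart $y=\Psi(x)$, the coefficients $a$, $b^i$ and $\sigma$ become
\[
(D\Psi)a(D\Psi)^*,\qquad a^{lm}D_{lm}\Psi^i+b^lD_l\Psi^i,\qquad (D\Psi)\sigma.
\]
Since $D\Psi^1$ is normal to $\partial G$, the new $\sigma^1$ vanishes on $\{y_1=0\}$. The new coefficients satisfy Assumptions~\ref{ass:tangent}--\ref{ass:coeff} in the chart with structural constants. We keep the same letters for them, and adjust $\kappa$ and $K$ so that \eqref{eq:parabolic} holds in all charts as well as in the original coordinates. By continuity it holds almost surely at boundary points too.

For $0<r\le R/8$, let $p$ range over those points of the lattice $(r/n)\mathbb Z^n$ for which $B_{2r}(p)$ meets $G$. Choose translates $\zeta_p\in C_0^\infty(B_r(p))$ of a single function such that $\sum_p\zeta_p^2=1$ on $\bar G$. If $B_{2r}(p)\subset G$, we keep the original coordinates and put $\cO_p=\R^n$. Otherwise we pick $z\in\partial G\cap B_{2r}(p)$, use the chart at $z$, and put $\cO_p=\R^n_+$. In both cases we identify $B_{2r}(p)\cap G$ with its image in $\cO_p$.

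\begin{lemma}\label{lem:local}
There are structural constants $r$, $J$ and $\tau_1>0$ with the following property for $\tau\le\tau_1$. For each $p$ there is a partition of $\Omega$ into at most $J$ events $A\in\cF_0$, and for each of these an operator $\cA_{p,A}$ on $\cO_p$, such that
\begin{enumerate}
\item $\cA_{p,A}$ is admissible and well posed, with structural constants;
\item on the event $A$, the coefficients of $\cA_{p,A}$ and $\cA$ agree in $B_r(p)\cap\bar G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a well-posedness constant valid in both Proposition~\ref{prop:model} and Theorem~\ref{thm:DL} for the parabolicity constants $\kappa/2$ and $K$. With $C_0$ from Lemma~\ref{lem:small}, put
\[
\varepsilon=\min\{\kappa/8,\ 1/(8C_0M)\}.
\]

\emph{Step 1. Freezing.} If $\cO_p=\R^n$, take $A=\Omega$, $\bar a(t)=a(p,t)$ and $\bar\sigma(t)=\sigma(p,t)$.

If $\cO_p=\R^n_+$, let $\bar a_1,\dots,\bar a_J$ be an $\varepsilon$-net in the compact set of symmetric matrices $q$ with $\kappa I\le2q\le KI$. The matrix $a(z,0)$ is $\cF_0$-measurable and lies in this set almost surely. So $\Omega$ splits into events $A_1,\dots,A_J\in\cF_0$ with $|a(z,0)-\bar a_j|\le\varepsilon$ almost surely on $A_j$. For $A=A_j$ take
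\[
\bar a=\bar a_j,\qquad\bar\sigma(t)=\one_A\,\sigma(z,t).
\]

In both cases Assumption~\ref{ass:coeff} gives, almost surely on $A$, for $x\in B_{2r}(p)\cap\bar G$ and $t\le\tau$,
\begin{equation}\label{eq:close}
|a(x,t)-\bar a|+|\sigma(x,t)-\bar\sigma|\le\varepsilon+C(r^\alpha+\tau^{\alpha/2})\le2\varepsilon,
\end{equation}
once $r$ and $\tau_1$ are small. In the second case we have passed from $(x,t)$ to $(z,t)$ and then to $(z,0)$, so time regularity is used only on the boundary. We now fix $r$.

In the second case $\bar\sigma^1=0$ and $\frac\kappa2I+\bar\sigma\bar\sigma^*\le2\bar a\le KI$, almost surely for each $t$. On $A$ this follows from \eqref{eq:parabolic} and \eqref{eq:close} at $x=z$, since $4\varepsilon\le\kappa/2$; off $A$ it holds because $\bar\sigma=0$. Setting $\bar\sigma=0$ on the predictable set where these relations fail, we may assume that they hold everywhere. So in both cases the model operator $\bar\cA$ is well posed on $\cO_p$ with constant $M$. Let $\mathcal S:Y\to X$ be its solution operator.

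\emph{Step 2. Perturbation.} Choose translates $\psi_p\in C_0^\infty(B_{2r}(p))$ of a single function, with $0\le\psi_p\le1$ and $\psi_p=1$ on $B_r(p)$. Define on $\cO_p$
\[
\cB=\one_A\psi_p\,(\cA-\bar\cA),\qquad\cA_{p,A}=\bar\cA+\cB.
\]
Then (2) holds, and $\cB$ and $\cA_{p,A}$ are admissible with a structural bound. By \eqref{eq:close} and \eqref{eq:product}, after decreasing $\tau_1$,
\[
\|\cB\|_{X\to Y}\le2C_0\varepsilon+C\tau^\theta\le\frac1{2M}.
\]
The equation $\bd u=\cA_{p,A}u+h$ is equivalent to $u=\mathcal S(h+\cB u)$. It has the solution $u=\mathcal S(1-\cB\mathcal S)^{-1}h$, and every solution in $X$ satisfies $\|u\|_X\le2M\|h\|_Y$. This proves (1).
\end{proof}

Write $\lambda=(p,A)$, $\cA_\lambda=\cA_{p,A}$ and $\xi_\lambda=\one_A\zeta_p$, so that $\sum_\lambda\xi_\lambda^2=1$ on $\bar G$. By the Leibniz rule and \eqref{eq:lower}, multiplication by $\xi_\lambda$ is bounded on $X$ and on $Y$. By the chain rule and \eqref{eq:lower}, the norms over $G$ and over $\cO_p$ are equivalent for fields supported in $\operatorname{supp}\zeta_p$. The balls $B_r(p)$ have bounded overlap, and each carries at most $J$ indices $\lambda$. Hence, in $X(G)$ and in $Y(G)$,
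\begin{equation}\label{eq:sum}
\Bigl\|\sum_\lambda v_\lambda\Bigr\|\le C\sup_\lambda\|v_\lambda\|
\qquad\text{if each $v_\lambda$ is supported in $\operatorname{supp}\zeta_p$.}
\end{equation}
Since $A\in\cF_0$, the factor $\xi=\xi_\lambda$ passes through the stochastic integral. Therefore
\begin{equation}\label{eq:cut}
\bd u=\cA u+h\quad\Longrightarrow\quad\bd(\xi u)=\cA(\xi u)+\xi h+[\xi,\cA]u,
\end{equation}
where
\[
[\xi,\cA]u=-\bigl(2a^{ij}D_i\xi\,D_ju+(a^{ij}D_{ij}\xi+b^iD_i\xi)u,\ (\sigma^iD_i\xi)u\bigr).
\]
This commutator is an admissible operator whose leading coefficients are zero. So \eqref{eq:product} applies with $\mu=0$ and gives
\begin{equation}\label{eq:comm}
\|[\xi_\lambda,\cA]u\|_Y\le C\tau^\theta\|u\|_X.
\end{equation}
Both \eqref{eq:cut} and \eqref{eq:comm} also hold for $\cA_\lambda$ on $\cO_p$.

\begin{proof}[Proof of Theorem~\ref{thm:schauder}]
\emph{Step 1. Short intervals.} Let $u\in X(G)$ satisfy $\bd u=\cA u+h$. By Lemma~\ref{lem:local}(2), $\cA(\xi_\lambda u)=\cA_\lambda(\xi_\lambda u)$. So \eqref{eq:cut}, \eqref{eq:comm} and the well-posedness of $\cA_\lambda$ give
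\[
\|\xi_\lambda u\|_X\le C\|h\|_Y+C\tau^\theta\|u\|_X.
\]
Since $u=\sum_\lambda\xi_\lambda(\xi_\lambda u)$, the same bound holds for $\|u\|_X$ by \eqref{eq:sum}. Hence there is a structural $\tau_0\in(0,\tau_1]$ such that
\begin{equation}\label{eq:short}
\|u\|_X\le C\|h\|_Y\qquad\text{if }\tau\le\tau_0.
\end{equation}
The assumptions on the coefficients are invariant under a shift of the time origin. So \eqref{eq:short} holds on any subinterval of $[0,T]$ of length at most $\tau_0$. If the subinterval starts at $s$, the events $A$ are chosen in $\cF_s$.

\emph{Step 2. Iteration.} Put $\delta=\tau_0/2$ and $m(t)=|u|_{(2+\alpha,\alpha/2);Q_{t\wedge T}}$. By \eqref{eq:short}, $m(\delta)\le C\cN$. Let $s\ge0$ with $s+\delta<T$, and let $I_s=[s,(s+2\delta)\wedge T]$. Take a smooth function $\chi(t)$ that is $0$ for $t\le s$ and $1$ for $t\ge s+\delta$, with $|\chi'|\le2/\delta$. Then $\chi u$ vanishes at time $s$ and satisfies
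\begin{equation}\label{eq:time}
\bd(\chi u)=\cA(\chi u)+h_s,\qquad h_s=(\chi f+\chi'u,\ \chi g).
\end{equation}
Because $u=0$ on $\Gamma_T$, the boundary value of $h_s$ is $(\chi f,0)$, which vanishes at time $s$. Moreover $\chi'=0$ after $s+\delta$. Thus $h_s\in Y$ on $I_s$, with $\|h_s\|_Y\le C(\cN+m(s+\delta))$. Applying \eqref{eq:short} on $I_s$ bounds $u$ on the part of $I_s$ after $s+\delta$. H\"older norms are subadditive over adjacent closed time intervals, so
\[
m(s+2\delta)\le C\bigl(\cN+m(s+\delta)\bigr).
\]
Taking $s=0,\delta,2\delta,\dots$ gives $m(T)\le C^{1+T/\delta}\cN$ with a larger $C$, which is the assertion.
\end{proof}

\begin{remark}
The number $J$ of events grows as $\varepsilon$ decreases. This is harmless because the top-order error is absorbed on each event separately, in Lemma~\ref{lem:local}. When the events are summed, the only errors left are commutators, and these are made small by choosing $\tau$ last.
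\end{remark}

\section{Proof of Theorem~\ref{thm:solvability}}\label{sec:existence}

Uniqueness follows from Theorem~\ref{thm:schauder}. For existence, first let $\tau\le\tau_0$ and $h\in Y(G)$. Let $v_\lambda\in X(\cO_p)$ solve $\bd v_\lambda=\cA_\lambda v_\lambda+\xi_\lambda h$, so that $\|v_\lambda\|_X\le C\|h\|_Y$. Define linear maps
\[
\mathcal Rh=\sum_\lambda\xi_\lambda v_\lambda\in X(G),\qquad
\mathcal Eh=\sum_\lambda[\xi_\lambda,\cA_\lambda]v_\lambda\in Y(G).
\]
Apply \eqref{eq:cut} to each $\cA_\lambda$ and sum. By Lemma~\ref{lem:local}(2) and $\sum_\lambda\xi_\lambda^2=1$,
\[
\bd(\mathcal Rh)=\cA(\mathcal Rh)+h+\mathcal Eh.
\]
By \eqref{eq:sum} and \eqref{eq:comm}, $\|\mathcal E\|_{Y\to Y}\le C\tau^\theta\le\frac12$ after decreasing $\tau_0$. Then $u=\mathcal R(1+\mathcal E)^{-1}h$ solves $\bd u=\cA u+h$. As before, the construction works on any subinterval of $[0,T]$ of length at most $\tau_0$.

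Now let $\delta=\tau_0/2$, and suppose that a solution $u$ has been constructed on $[0,s+\delta]$, where $s+\delta<T$. The pair $h_s$ in \eqref{eq:time} involves $u$ only up to time $s+\delta$, so it is defined on all of $I_s$ and belongs to $Y$ there. Let $v$ solve $\bd v=\cA v+h_s$ on $I_s$, with zero value at time $s$. By \eqref{eq:short}, $v=\chi u$ on $[s,s+\delta]$, and in particular $v=u$ at time $s+\delta$. After that time $h_s=(f,g)$. So $v$ continues $u$ to a solution of class $C_{x,t}^{2+\alpha,\alpha/2}$ on $[0,(s+2\delta)\wedge T]$. Finitely many such steps reach $T$. \qed

\begin{thebibliography}{99}

\bibitem{Du2020}
K.~Du, \emph{$W^{2,p}$-solutions of parabolic SPDEs in general domains}, Stochastic Process. Appl. \textbf{130} (2020), 1--19.

\bibitem{Du2026}
K.~Du, \emph{Schauder estimates and classical solutions of the Dirichlet problem for stochastic parabolic equations}, preprint (2026), arXiv:2604.17973.

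\bibitem{DuLiu2019}
K.~Du and J.~Liu, \emph{On the Cauchy problem for stochastic parabolic equations in H\"older spaces}, Trans. Amer. Math. Soc. \textbf{371} (2019), 2643--2664; arXiv:1511.02573.

\bibitem{Flandoli1990}
F.~Flandoli, \emph{Dirichlet boundary value problem for stochastic parabolic equations: compatibility relations and regularity of solutions}, Stochastics Stochastics Rep. \textbf{29} (1990), 331--357.

\bibitem{Krylov1994}
N.~V. Krylov, \emph{A $W^n_2$-theory of the Dirichlet problem for SPDEs in general smooth domains}, Probab. Theory Related Fields \textbf{98} (1994), 389--421.

\bibitem{Krylov1999}
N.~V. Krylov, \emph{An analytic approach to SPDEs}, Stochastic Partial Differential Equations: Six Perspectives, Math. Surveys Monogr., vol.~64, Amer. Math. Soc., 1999, pp.~185--242.

\bibitem{Krylov2003}
N.~V. Krylov, \emph{Brownian trajectory is a regular lateral boundary for the heat equation}, SIAM J. Math. Anal. \textbf{34} (2003), 1167--1182.

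\bibitem{KrylovLototsky1999}
N.~V. Krylov and S.~V. Lototsky, \emph{A Sobolev space theory of SPDEs with constant coefficients in a half space}, SIAM J. Math. Anal. \textbf{31} (1999), 19--33.

\bibitem{LSU1968}
O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math. Monogr., vol.~23, Amer. Math. Soc., 1968.

\bibitem{Mikulevicius2000}
R.~Mikulevi\v{c}ius, \emph{On the Cauchy problem for parabolic SPDEs in H\"older classes}, Ann. Probab. \textbf{28} (2000), 74--103.

\bibitem{MP2003}
R.~Mikulevi\v{c}ius and H.~Pragarauskas, \emph{On Cauchy--Dirichlet problem in half-space for parabolic SPDEs in weighted H\"older spaces}, Stochastic Process. Appl. \textbf{106} (2003), 185--222.

\bibitem{vNVW2012}
J.~van Neerven, M.~Veraar, and L.~Weis, \emph{Maximal $L^p$-regularity for stochastic evolution equations}, SIAM J. Math. Anal. \textbf{44} (2012), 1372--1414.

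\end{thebibliography}

\end{document}
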